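# Oriented Ramsey numbers of randomly ordered sparse graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For an acyclic digraph $H$, let $r_k(H)$ be the least $N$ such that every $k$-arc-coloured tournament on $N$ vertices contains a monochromatic copy of $H$. The *height* of $H$ is the largest number of vertices on a directed path. Logarithms are natural unless marked, and "whp" means with probability tending to 1.

**Previous results.** Bucić, Letzter and Sudakov [2] asked whether $r_1(H)=O(n)$ for all $n$-vertex acyclic digraphs of bounded degree. Fox, He and Wigderson [6] showed that this fails in the worst case, and then studied the typical case. Let $\vec G(n,d)$ be the random $d$-regular graph on $[n]$, with each edge directed towards its larger end. They proved that whp
$$r_1(\vec G(n,d))\le n(\log n)^{4\log_2 d}.$$
For $k\ge2$, their general bound is the quasi-polynomial $2^{(\log n)^{O_k(1)}}$. They left the order of growth open. (As I recall it, their concluding section conjectures superlinear growth for $k=1$ and large $d$. Nothing below depends on this recollection.)

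For bounded degree and one colour, linear bounds are known for bounded height [6], for graded digraphs [10], and more generally for bounded *graded bandwidth* [1]. This last condition asks for an integer labelling that increases by between 1 and a constant along every arc. It fails whp for a randomly ordered square grid, for example, which contains arbitrarily long cycles with only one backward arc.

**New results.** We determine the order of growth for every number of colours.

**Theorem A.** For fixed $d\ge3$ and $k\ge1$, whp
$$r_k(\vec G(n,d))=\Theta_{d,k}\!\left(n\Big(\frac{\log n}{\log\log n}\Big)^{k-1}\right).$$
In particular, $r_1(\vec G(n,d))$ is linear in $n$.

For one colour, only the ordering needs to be random. So the question of [2] has a positive answer for almost all orderings of *every* bounded-degree graph.

**Theorem B.** Fix $\Delta$ and $k$. Take any $n$-vertex graph of maximum degree at most $\Delta$, order its vertices uniformly at random, and direct all edges forwards. Whp, uniformly over the graph, the resulting digraph $H$ satisfies
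$$r_1(H)\le C_\Delta n\qquad\text{and}\qquad r_k(H)\le n^{1+o(1)}.$$

**Method.** Dara, Francis, Jacob and Narayanan [4], following [5, 8], study a tournament with a sparse set of missing edges by completing it, taking a median order, and accounting for the added arcs. We use this idea in Lemma 1.

For Theorem A, we make colours sparse one at a time, losing a factor $O(\log n/\log\log n)$ each time (Lemmas 2 and 3). The last colour is then a tournament missing a sparse graph, and Lemma 1 handles it with no further loss.

We also use the regularity embedding method of [3], a blow-up argument of Nikiforov [11], and a variant of dependent random choice (see [7]).

## 2. Trees in oriented graphs

A graph or digraph is *$D$-sparse* if every vertex set $Z$ spans at most $D|Z|$ edges. A vertex set is $D$-sparse if it induces such a graph.

**Lemma 1.** Let $J$ be an oriented graph whose graph of missing edges is $D$-sparse, where $D\ge0$ is an integer. If $|J|\ge8\ell(4D+1)$, then $J$ contains every oriented tree on at most $\ell$ vertices.

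*Proof.* At least half of the vertices have at most $4D$ non-neighbours. Keep only these, and complete $J$ arbitrarily to a tournament. Take a *median order*, that is, an order maximizing the number of forward arcs. Put $b=8D+2$. Identify the vertices, in this order, with an interval of integers containing $[-b(\ell-1),b(\ell-1)]$.

In the completion, a vertex dominates at least half of any interval immediately following it, since otherwise moving it past the interval would improve the order. Discounting the added arcs gives, for $u\ge0$:

$(*)$ Among the $b(u+1)$ vertices following $v$, at least $(4D+1)(u+1)-4D\ge u+1$ are out-neighbours of $v$ in $J$.

The symmetric statement holds for in-neighbours preceding $v$.

Embed the tree one leaf at a time, starting at $0$. When $s$ vertices are used, we maintain, for every used $x$,
$$x+b\,\#\{\text{used }y\ge x\}\le bs,\qquad x-b\,\#\{\text{used }y\le x\}\ge-bs .$$

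By symmetry, suppose that we need an out-neighbour of the used vertex $v$. Let $u$ be the number of used vertices after $v$. Since $v+b(u+1)\le bs$, statement $(*)$ gives an unused out-neighbour after $v$. Use the first one, $y$.

If $u'$ used vertices lie strictly between $v$ and $y$, then $(*)$ gives $y\le v+b(u'+1)$. Hence $y+b(u-u'+1)\le b(s+1)$, which is the first inequality for $y$. The second follows from the second inequality for the last used vertex before $y$. For old vertices, each count increases by at most one. ∎

An oriented tree $F$ is *$(g,D)$-tame* if the vertex set of every $F$-free oriented graph can be partitioned into at most $g$ sets that are $D$-sparse.

Fix $\ell\ge2$ and an oriented graph $J$. The *cost* of a vertex set is the least number of $2\ell^2$-sparse sets into which it can be partitioned. A vertex $x$ *supports* a rooted tree $F$ with $|F|\le\ell$ if, for every set $Q\not\ni x$ with $|Q|+|F|\le\ell$, there is a copy of $F$ in $J-Q$ rooted at $x$.

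**Lemma 2.**

(a) Outside a set of cost at most $2s$, every vertex supports all such trees with at most $s$ arcs.

(b) Let $1\le L\le\ell$. Outside a set of cost at most $14L\log_2\ell$, every vertex supports all such trees whose directed paths have at most $L$ arcs.

*Proof.* (a) Let $Y_0=V(J)$. Let $Y_{i+1}$ consist of the vertices of $Y_i$ with at least $\ell$ out-neighbours and at least $\ell$ in-neighbours in $Y_i$. Each $Y_i\setminus Y_{i+1}$ is a union of two $\ell$-sparse sets. From a root in $Y_s$, embed greedily, placing the vertices of depth $j$ in $Y_{s-j}$.

(b) Define sets $O_a^t,I_a^t$ for $0\le a\le L$ and $0\le t\le\ell$. They equal $V(J)$ if $a=0$ or $t=0$. For $a\ge1$, put
$$O_a^{t+1}=\{x:|N^+(x)\cap O_{a-1}^t\cap I_L^t|\ge\ell\},$$
$$I_a^{t+1}=\{x:|N^-(x)\cap I_{a-1}^t\cap O_L^t|\ge\ell\}.$$
By induction, these sets decrease in both $a$ and $t$.

Every vertex of $O_L^\ell\cap I_L^\ell$ supports the required trees. To see this, let $a(v)$ and $b(v)$ be the greatest lengths of directed paths starting and ending at $v$, respectively, in the subtree rooted at $v$. Place a vertex $v$ of depth $j$ in $O_{a(v)}^{\ell-j}\cap I_{b(v)}^{\ell-j}$. A child $u$ with $v\to u$ has $a(u)\le a(v)-1$ and $b(u)\le L$, so it has at least $\ell$ possible images. The case $u\to v$ is symmetric.

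It remains to bound the cost of the other vertices. Put
$$o_a(x)=\max\{t:x\in O_a^t\},\qquad \iota_a(x)=\max\{t:x\in I_a^t\},$$
and write $o=o_L$ and $\iota=\iota_L$. Call an arc $x\to y$ *ordinary* if, for all $1\le a\le L$,
$$o_a(x)\ge\min\{\ell,\ o_{a-1}(y)+1,\ \iota(y)+1\},\tag{1}$$
$$\iota_a(y)\ge\min\{\ell,\ \iota_{a-1}(x)+1,\ o(x)+1\}.\tag{2}$$
For fixed $x$ and $a$, fewer than $\ell$ arcs violate (1), by the maximality of $o_a(x)$. Likewise, for fixed $y$ and $a$, fewer than $\ell$ arcs violate (2). So any set spanning no ordinary arc is $2\ell^2$-sparse.

By symmetry under reversing all arcs, it suffices to show that
$$Z=\{x:o(x)<\ell,\ o(x)\le\iota(x)\}$$
has cost at most $7L\log_2\ell$. For an ordinary arc $x\to y$ in $Z$, taking $a=L$ in (1) and (2) gives
$$o(y)<o(x)<\iota(y).\tag{3}$$
For a path $x_0\to\dots\to x_L$ of ordinary arcs, iterating (1) and using $o_0\equiv\ell$ gives
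$$o(x_0)\ge\min_{1\le j\le L}\iota(x_j).\tag{4}$$

By (3), the vertices of $Z$ with $\iota=o$ span no ordinary arc. Classify each other $x\in Z$ by the integer $s$ with $2^s\le\iota(x)-o(x)<2^{s+1}$, and by the residue modulo 3 of $q(x)=\lfloor o(x)/2^s\rfloor$.

Along an ordinary arc within a class, (3) shows that $q$ changes by at most 2, so it does not change. A path of $L$ ordinary arcs within a class would therefore satisfy $o(x_0)<o(x_j)+2^s\le\iota(x_j)$ for all $j$. This contradicts (4).

By (3), the ordinary arcs in $Z$ form an acyclic digraph. Splitting a class by the length of the longest ordinary path in it starting at each vertex thus gives at most $L$ sets with no ordinary arc. The cost of $Z$ is at most $1+3L(\log_2\ell+1)\le7L\log_2\ell$. ∎

**Lemma 3.** Let $F$ be an oriented tree with at most $\ell$ vertices. Let $P\ne\emptyset$ be the vertex set of a union of at most $j$ directed paths in $F$, and let $F-P$ have height $L$. Then $F$ is $(g,2\ell^2)$-tame for
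$$g=2|P|+14j(L+1)\log_2\ell .$$

*Proof.* Root $F$ in $P$. List the components $F_1,\dots,F_q$ of $F[P]$ in order of distance from the root, so $q\le j$. A *branch* is a component of $F-P$ together with all its incident arcs and their ends. Directed paths in a branch have at most $L+1\le\ell$ arcs. Root each $F_i$ and each branch at its vertex nearest the root of $F$.

Build $F$ in $2q$ stages. Stage $2i-1$ adds $F_i$, and stage $2i$ adds the branches rooted in $F_i$. Each piece meets the part already built exactly in its root.

Given an oriented graph $J$, put $U_{2q}=V(J)$. Working backwards, let $U_{i-1}$ consist of the vertices of $U_i$ that support, in $J[U_i]$, every piece of stage $i$. If $U_0\neq\emptyset$, we can embed $F$, placing stage $i$ inside $U_i$. Otherwise the sets $U_i\setminus U_{i-1}$ partition $V(J)$, and by Lemma 2 their costs sum to at most $g$. ∎

## 3. A deterministic embedding theorem

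An *$m$-layering* of $H$ is a map $\lambda:V(H)\to[m]$ with $\lambda(u)\le\lambda(v)$ for every arc $u\to v$. The arc is *flat* if equality holds. Put $p=1/(4k)$.

**Lemma 4.** Given $k,m$ and $0<\varepsilon\le p$, there is $c>0$ with the following property. Every sufficiently large $k$-coloured tournament on $N$ vertices has a colour $\chi$ and disjoint sets $V_1,\dots,V_m$ of equal size $M\ge cN$ such that, for all $i<j$, the $\chi$-arcs from $V_i$ to $V_j$ form an $\varepsilon$-regular pair of density at least $2p$.

*Proof.* Let $R$ be the $2k$-colour Ramsey number of $K_m$. Take $R$ disjoint vertex sets of size $\lfloor N/R\rfloor$. Give each arc between them one of $2k$ types, recording its colour and whether it points to the set of larger index.

The multicolour regularity lemma (see [9]) gives equal-sized subsets of linear size, one in each set, such that all pairs are $\varepsilon$-regular in all types. Label each pair by its most frequent type. Choose $m$ subsets whose pairs all have the same label, and reverse their order if necessary. ∎

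Call this structure a *frame*. For $x\in V_i$, let $\Gamma(x)$ consist of $V_i$ together with all vertices joined to $x$ by one of these forward $\chi$-arcs. Put $\Gamma_j(U)=V_j\cap\bigcap_{x\in U}\Gamma(x)$.

Call $x$ *typical* for $A\subseteq V_j$ if $|\Gamma(x)\cap A|\ge p|A|$. By regularity, if $|A|\ge\varepsilon M$, then all but at most $\varepsilon M$ vertices of each part are typical for $A$.

A *placement* is an embedding in colour $\chi$ that sends each $v$ into $V_{\lambda(v)}$.

**Lemma 5.** Let $H$ have $n$ vertices and an $m$-layering. Suppose that $S$ contains both ends of every flat arc, and that vertices outside $S$ have degree at most $\Delta$. Assume $\varepsilon\le p^\Delta/(2\Delta)$ and $n\le p^\Delta M/2$. Then a placement $\phi$ of $H[S]$ extends to $H$, provided that
$$|\Gamma_{\lambda(v)}(\phi(N(v)\cap S))|\ge p^{|N(v)\cap S|}M\quad\text{for all }v\notin S.\tag{5}$$

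*Proof.* Add vertices to $S$ one at a time. Map the next vertex to an unused member of its set in (5) that is typical for the sets of all its unplaced neighbours. Fewer than $n+\Delta\varepsilon M\le p^\Delta M$ vertices are excluded, and (5) is preserved. ∎

**Theorem C.** For all $k,m,\Delta$ there is $C$ with the following property. Let $H$ have $n$ vertices, an $m$-layering, and a vertex set $S$ such that:

1. every flat arc has both ends in $S$;
2. every vertex outside $S$ has degree at most $\Delta$ and at most one neighbour in $S$;
3. every component $K$ of $H[S]$ is a tree, or has a vertex $z$, on no flat arc, such that $K-z$ is a forest.

The flat arcs form a forest on $S$, whose components we call *flat trees*. Suppose that each flat tree has at most $\ell\le n$ vertices and is $(g,D)$-tame, with $g\ge1$. Then
$$r_k(H)\le Cg^{k-1}\big(n+(k-1)\ell D\big).$$
For $k=1$, tameness is not needed.

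*Proof.* Take $\varepsilon=\min\{p^\Delta/(2\Delta),\,p^2/(12m)\}$, take $c$ from Lemma 4, and put $\gamma=p^2c/5$. Write $n'=n+(k-1)\ell D$. Consider a $k$-coloured tournament on a set $X_0$ of $N=\lfloor Cg^{k-1}n'\rfloor$ vertices, with $C$ large.

*Step 1: choosing a colour.* Suppose that $j\le k-1$, that $|X_j|\ge(\gamma/g)^jN$, and that $j$ of the colours are $D$-sparse on $X_j$. By the choice of $C$, the ratio $|X_j|/n'$ exceeds any constant we need.

Take a frame in $X_j$. Its colour $\chi$ has at least $2pc^2|X_j|^2$ arcs (we may assume $m\ge2$), so it is not one of the $j$ sparse colours. Stop if the following holds:

$(**)$ Every $Y\subseteq X_j$ with $|Y|\ge\gamma|X_j|$ contains every flat tree in colour $\chi$.

If some $Y$ violates $(**)$, tameness gives $X_{j+1}\subseteq Y$ of size at least $|Y|/g$ on which $\chi$ is also $D$-sparse, and we continue.

If we reach $j=k-1$, the pairs missing from colour $\chi$ form a $(k-1)D$-sparse graph, so Lemma 1 gives $(**)$. Hence we always stop with a frame satisfying $(**)$ and $n\le\min\{p^\Delta/2,\,p^2/20\}M$.

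*Step 2: placing $H[S]$.* Treat its components $K$ in turn. Let $W_i$ be the set of unused vertices of $V_i$ that are typical for every $V_j$. Then $|W_i|\ge M/2$.

If $K$ is a tree, put $A_j=W_j$. Otherwise map $z$ to some $x\in W_{\lambda(z)}$ typical for every $W_j$, and put $A_j=(W_j\cap\Gamma(x))\setminus\{x\}$. Working inside the $A_j$ then takes care of all arcs at $z$. In both cases $|A_j|\ge pM/3$.

Let $B_i$ consist of the vertices of $A_i$ that are typical for every $A_j$. Each $B_j$, and each $B_j\cap\Gamma(y)$ with $y\in\bigcup_iB_i$, has size at least
$$p^2M/3-m\varepsilon M\ge p^2M/4.$$

The unplaced part of $K$ is a forest. Order its flat trees so that each is joined to the earlier ones by at most one arc. Each flat tree lies in one layer, so it need only be embedded among the unused vertices of one set $B_j$ or $B_j\cap\Gamma(y)$. There are at least $p^2M/5$ such vertices, so $(**)$ applies.

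Every image is typical for every $V_j$, so condition 2 implies (5). Lemma 5 completes the embedding. ∎

## 4. Proof of Theorem A

Let $H=\vec G(n,d)$ and $\ell=\lceil\log n\rceil$. We use three standard facts about the underlying random graph (see [12]).

- It is whp connected.
- Its law is invariant under relabelling, so we may regard the vertex order as uniformly random.
- By the configuration model, any given $e=O(\log n)$ edges are present with probability $O_d((2d/n)^e)$.

### The lower bound

Put $q=\lfloor\log n/(2\log\log n)\rfloor$. Balls of radius $2q$ have $n^{o(1)}$ vertices. So a connected $d$-regular graph contains $n^{1-o(1)}$ disjoint paths on $q$ vertices. Each is increasing with probability $1/q!\ge n^{-1/2}$, independently. Thus whp $H$ is connected and has height at least $q$.

Order $[q-1]^{k-1}\times[n-1]$ lexicographically, direct all arcs forwards, and colour each arc by the first coordinate in which its ends differ. The first $k-1$ colours have height less than $q$. The components of the last colour have $n-1$ vertices. Hence $r_k(H)>(q-1)^{k-1}(n-1)$.

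### The decomposition

Put $m=2(48d)^3$ and $\lambda(v)=\lceil mv/n\rceil$. Start with the nontrivial components of the graph of flat arcs, and call them *clusters*. Apply the following operations for as long as possible.

- Merge two clusters joined by an edge.
- If a vertex outside all clusters has two neighbours in clusters, merge it with the one or two clusters containing these two neighbours.

Let $S$ be the union of the final clusters. They are the components of $H[S]$, and conditions 1 and 2 of Theorem C hold.

Suppose that a cluster, at any stage, spans $u$ vertices and $e$ edges, of which $f$ are flat. At most $2f$ of its vertices come from initial clusters. Each other vertex brought two new non-flat edges. So $e\ge f+2(u-2f)$, that is,
$$e+3f\ge2u.\tag{6}$$
Any set of at least two vertices connected by flat edges also satisfies (6). An operation on clusters of size at most $\ell$ creates one of size at most $2\ell+1$. Therefore, if a final cluster has more than $\ell$ vertices, some connected subgraph with $\ell<u\le2\ell+1$ satisfies (6).

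We count connected subgraphs satisfying (6) with $u\le2\ell+1$ and $e=u-1+x$. A spanning tree has at least $f-x\ge(u-4x)/3$ flat edges. There are at most:

- $4^u$ shapes for this tree;
- $2^u$ choices of its flat edges;
- $n^u(2/m)^{(u-4x)/3}$ labellings making those edges flat;
- $u^{2x}$ choices of the other edges.

The expected number of such subgraphs is thus at most
$$O_d(1)\,n(16d)^u(2/m)^{(u-4x)/3}(2du^2/n)^x=O_d(1)\,n\,3^{-u}(C_du^2/n)^x .$$
The sum of these bounds over all terms with $u>\ell$ or $x\ge2$ is $o(1)$. So whp every component of $H[S]$ has at most $\ell$ vertices and at most one cycle.

To obtain condition 3, replace $\lambda$ by $3\lambda-1$. In each unicyclic component choose a vertex $z$ on the cycle. Among that component's vertices in the layer of $z$, move those before $z$ down one layer and those after $z$ up one layer. This gives a $3m$-layering with no new flat arcs and no flat arc at $z$.

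### Tameness of the flat trees

**Claim.** For a suitable $B=B(d)$, whp the following holds. In every subtree of $H$ with at most $\ell$ vertices, any family of disjoint directed paths, each with at least $\sqrt\ell$ vertices, covers at most $B\ell/\log\ell$ vertices.

Indeed, encoding a subtree by a walk around it shows that there are at most $nd^{2\ell}$ subtrees. In each, there are at most $3^\ell$ ways to specify the paths and their directions. Given paths with $s_i\ge\sqrt\ell$ vertices are all increasing with probability $\prod_i1/s_i!\le(3/\sqrt\ell)^{\sum s_i}$. For large $n$, the failure probability is therefore at most $n(3d^2)^\ell\exp(-B\ell/3)$. This is $o(1)$ for large $B$, proving the claim.

Now take a flat tree $F$ and repeatedly delete a longest directed path from it. Let the paths have $s_1\ge s_2\ge\cdots$ vertices, with $s_i=0$ once $F$ is exhausted. Put $\theta=4B\ell/\log^2\ell$, and let $j$ be the least index with $js_j\le\theta$.

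Then $j\le\lceil\ell^{1/3}\rceil$. Otherwise, for all $i\le\lceil\ell^{1/3}\rceil$ we would have $s_i>\theta/i\ge\sqrt\ell$. These paths would cover more than $\frac13\theta\log\ell>B\ell/\log\ell$ vertices, contrary to the claim.

The first $j-1$ paths likewise have at least $\sqrt\ell$ vertices each. So the first $j$ paths cover at most $B\ell/\log\ell+\theta$ vertices, and deleting them leaves height at most $s_j$. By Lemma 3, $F$ is $(g,2\ell^2)$-tame with
$$g=2\Big(\frac{B\ell}{\log\ell}+\theta\Big)+14\big(\theta+\lceil\ell^{1/3}\rceil\big)\log_2\ell=O_d\Big(\frac{\log n}{\log\log n}\Big).$$
Since $\ell^3=o(n)$, Theorem C gives the upper bound. ∎

## 5. Proof of Theorem B

Clusters may now contain many cycles, so we need two more tools. The first adapts Nikiforov's argument [11]. We use the fact that a tournament on $a$ vertices has a transitive subtournament on at least $\log_2a$ vertices.

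**Lemma 6.** Fix $m$ and $\delta>0$, and let $Q$ be large. Let $R_1,\dots,R_m$ be disjoint $Q$-sets in a tournament. Let $\mathcal G\subseteq\prod R_i$ consist of at least $\delta Q^m$ tuples, each satisfying $x_i\to x_j$ for $i<j$. Then $\mathcal G$ has $\Omega_{m,\delta}(\log Q)$ disjoint members whose $i$-th coordinates form transitive sets $A_i$, with every vertex of $A_i$ dominating every vertex of $A_j$ for $i<j$.

*Proof.* The case $m=1$ is the fact just quoted. For $m>1$, at least $\delta Q^{m-1}/2$ tuples of length $m-1$ have at least $\delta Q/2$ extensions in $\mathcal G$. Apply induction to these, and keep $q=\Omega(\log Q)$ of the resulting tuples, with $q\le\frac14\log_2Q$.

At least $\delta Q/4$ vertices of $R_m$ extend at least $\delta q/4$ of the kept tuples. Among them, at least $\delta Q/2^{q+2}\ge\sqrt Q$ extend exactly the same subfamily. These vertices contain a transitive set of size $q$. Extend the members of the subfamily by distinct vertices of this set. ∎

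The second tool turns a homomorphism into an embedding. Consider $s$ variables taking values in an $N$-set, subject to constraints, each involving some of the variables. Two variables are *partners* if they occur in a common constraint. Suppose that each variable has at most $\sigma$ partners.

Given values $z_1,\dots,z_T$, a *$t$-pinning* assigns to each variable $v$ a $t$-set $\Pi_v\subseteq[T]$ such that:

- partners receive disjoint sets;
- all constraints hold whenever each $v$ takes any value $z_i$ with $i\in\Pi_v$.

We call these values the *pins* of $v$.

**Lemma 7.** Let $z_1,\dots,z_T$ be independent, each taking any given value with probability at most $1/M$. Outside an event of probability at most
$$sN^\sigma T^{(\sigma+1)t}(s/M)^t,$$
the existence of a $t$-pinning implies that the constraints have an injective solution.

*Proof.* Order the variables. Fix a variable $v$, arbitrary values for its earlier partners, $t$-sets $\Pi_u$ for its later partners, and a $t$-set $\Pi_v$ disjoint from these. There are at most $sN^\sigma T^{(\sigma+1)t}$ such choices.

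Let $C$ be the set of values of $v$ that satisfy all constraints involving $v$, with the given earlier values and with every choice of pins for the later partners. The set $C$ is independent of $(z_i)_{i\in\Pi_v}$. So the probability that $|C|\le s$ and $C$ contains all pins of $v$ is at most $(s/M)^t$. Exclude all these events.

Given a pinning, assign values in order. Maintain that all constraints hold for every choice of pins for the unassigned variables. By this invariant, the set $C$ of the next variable contains all its pins. Hence $|C|>s$, and choosing an unused value in $C$ preserves the invariant. ∎

Generate the random order by independent uniform labels $\xi_v\in(0,1]$. Put $h=\lceil2\log n/\log\log n\rceil$. Since $n\Delta^h/h!=o(1)$, whp $H$ has height at most $h$. Let $\rho(v)\in[h]$ be the number of vertices on a longest directed path ending at $v$. It increases along every arc.

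### The bound for $k$ colours

Fix $\alpha>0$ and a $k$-coloured tournament on $N=\lceil n^{1+\alpha}\rceil$ vertices. Choose a constant $t$ with $\alpha t\ge(1+\alpha)\Delta+3$. Sample $T=\lfloor n^{1/((\Delta+1)t)}\rfloor$ vertices independently and uniformly. Whp they are distinct.

For each colour, apply Lemma 7 with one constraint for each arc of $H$, and with $s=n$, $\sigma=\Delta$ and $M=N$. The exceptional probability is $O(1/n)$.

By Ramsey's theorem with $2k$ colours, the sample contains a monochromatic transitive tournament on $\Omega(\log n)\ge th$ vertices. Cut it into consecutive blocks of size $t$, and pin $v$ to block $\rho(v)$. Lemma 7 gives a monochromatic copy of $H$. Since $\alpha$ was arbitrary, $r_k(H)\le n^{1+o(1)}$.

### The linear bound for one colour

*Clusters.* Put $\Delta'=4\Delta^4$, $m=(3\Delta\Delta'^2)^2$, $\ell=\lceil\log n\rceil$ and $\lambda(v)=\lceil m\xi_v\rceil$. Let $S_0$ be the set of ends of flat arcs. Call two vertices *close* if their distance in the underlying graph is at most 4.

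At most $n\Delta'^{2\ell}$ sets of size $\ell$ are connected under closeness. If such a set lies in $S_0$, choose a flat edge at each of its vertices. There are at most $\Delta^\ell$ possible choices, and each contains a forest with at least $\ell/2$ edges. A given such forest is flat with probability at most $m^{-\ell/2}$. So, outside an event of probability at most $n3^{-\ell}=o(1)$, every component of $S_0$ under closeness has fewer than $\ell$ vertices.

A *cluster* is now such a component together with its neighbours. Clusters have $O(\log n)$ vertices and are at pairwise distance at least 3. Let $S$ be their union. A vertex outside $S$ has neighbours in at most one cluster, and none in $S_0$.

*Setup.* Put
$$t=\Delta^2+1,\qquad b=m(t^2+1),\qquad \varepsilon=p^b/(m2^{b+4}).$$
In a tournament on $Cn$ vertices take a frame, with $C$ large enough that $n\le p^\Delta M/2$. Call a set $U$ *good* if $|\Gamma_j(U)|\ge p^{|U|}M$ for all $j$.

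Place the clusters one at a time. Let $K$ be the next cluster and $W_i$ the unused part of $V_i$, so $|W_i|\ge M/2$. By Lemma 5, it suffices to find an injective map on $K$ satisfying these constraints:

- each $v$ is mapped into $W_{\lambda(v)}$;
- each arc of $H[K]$ is preserved;
- for each $w\notin S$, the image of $N(w)\cap K$ is good.

Each variable has at most $\Delta^2$ partners.

*Seeds.* A *seed* is a $b$-tuple of distinct vertices, with $t^2+1$ prescribed coordinates in each $W_i$, such that every subset is good and all arcs between different parts point forwards.

Choose the coordinates one at a time. If $U$ has been chosen, take the next vertex from the appropriate set $W_i\cap\Gamma_i(U)$. Require it to be new, typical for every $W_j\cap\Gamma_j(U)$, and typical for every $\Gamma_j(U')$ with $U'\subseteq U$. All these sets have size at least $p^bM/2$, and at most $m2^{b+1}\varepsilon M+b\le p^bM/4$ vertices are excluded. So there are at least $\delta M^b$ seeds, where $\delta=(p^b/4)^b$.

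*Sampling.* For each of the $b$ coordinates, sample a list of $Q=\lceil M^{1/(2t^2)}\rceil$ independent uniform vertices from its part $V_i$. The expected proportion of transversals of these lists that are seeds is at least $\delta$. So this proportion is at least $\delta/2$ with probability at least $\delta/2$.

Whp all sampled vertices are distinct. The exceptional probability in Lemma 7 is at most
$$|K|\,(mM)^{\Delta^2}(bQ)^{t^2}(|K|/M)^t=O\big(|K|^{t+1}M^{-1/2}\big)=o(1).$$
Fix a sample of distinct vertices that has seed proportion at least $\delta/2$ and lies outside the exceptional event. It remains to find a $t$-pinning.

*The pinning.* By averaging, fix $t^2$ coordinates in each part so that at least $\delta Q^m/2$ choices of the remaining $m$ coordinates complete a seed. Let $B_i\subseteq W_i$ be the set of fixed vertices in part $i$.

Lemma 6, applied to the completing tuples, gives transitive sets $A_i\subseteq W_i$ of size $\Omega(\log n)\ge th$. For $i<j$, every vertex of $A_i\cup B_i$ dominates every vertex of $A_j\cup B_j$. Every subset of $\bigcup_iB_i$ is good.

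Cut each $A_i$, in its transitive order, into blocks of size $t$. Pin $v\in K\cap S_0$ to block $\rho(v)$ of $A_{\lambda(v)}$.

Cut each $B_i$ into $t$ blocks of size $t$. Colour $K\setminus S_0$ greedily with $t$ colours so that vertices at distance at most 2 in $H$ get different colours. Pin $v\in K\setminus S_0$ to the block of $B_{\lambda(v)}$ indexed by its colour.

Partners have disjoint pins. Non-flat arcs are preserved because they point to a later part. Flat arcs are preserved because their ends lie in $S_0$ and $\rho$ increases along them. The goodness constraints involve only vertices outside $S_0$, whose pins lie in $\bigcup_iB_i$.

This is therefore a $t$-pinning, and Lemma 7 places $K$. Once all clusters are placed, Lemma 5 embeds $H$. ∎
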